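# The long neck theorem without boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shi's scalar–mean curvature comparison theorem for the odd-dimensional long neck problem. We embed the manifold in a closed one and give the Dirac operator a large constant potential on the complement. The index theorem for closed manifolds produces a kernel, and one integral identity rules it out. No boundary condition is imposed, and the mean curvature enters only through the divergence theorem.

## 1. The theorem and its background

For a smooth map $h$ into the unit sphere $S^n$, let $a_h=\|\Lambda^2dh\|$ be the pointwise operator norm. The map is *area-decreasing* if $a_h\le1$. Mean curvature is normalized so that the boundary of the Euclidean unit ball has $H=1$. If $f:M\to S^n$ is locally constant near $\partial M$, its degree is $\int_M f^*\mathrm{vol}/\mathrm{vol}(S^n)$.

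**Theorem** (Shi [S, Theorem 1.5]). *Let $(M,g)$ be a compact connected Riemannian spin manifold of odd dimension $n\ge3$ with nonempty boundary. Let $f:M\to S^n$ be smooth, area-decreasing, and locally constant near $\partial M$. Let $\sigma>0$ and $0<l<\pi/(\sigma n)$, and suppose that*

- *$\mathrm{scal}\ge n(n-1)$ on $\operatorname{supp}df$, and $\mathrm{scal}\ge\sigma^2n(n-1)$ on $M$;*
- *$H\ge-\sigma\tan(\sigma nl/2)$ on $\partial M$;*
- *$\operatorname{dist}(\operatorname{supp}df,\partial M)\ge l$.*

*Then $\deg f=0$.*

### Previous results

Gromov posed the long neck problem as a version of Llarull's theorem [L] for manifolds with boundary. Cecchini [C] proved a long neck principle without mean curvature, assuming in odd dimensions that $f$ takes a single value near the boundary. Cecchini and Zeidler [CZ] proved the sharp mean curvature version in even dimensions, using Callias operators with local boundary conditions. Shi combined their method with the spectral flow proof of Llarull's theorem by Li, Su and Wang [LSW].

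Shi's is the simplest proof of the full theorem that I know, although I could not search the recent literature.

### What is new

The statement is Shi's. The contribution is a proof that removes the following parts of the argument.

| Ingredient in [S] | Replacement here |
|---|---|
| Elliptic boundary value theory | A bounded perturbation of a Dirac operator on a closed manifold |
| Paths of boundary conditions, the splitting formula for spectral flow, and the vanishing results used with it | Scaling the perturbation to zero (Step 2) |
| The spectral estimate of [CZ], which uses the boundary Dirac operator | The divergence theorem (Steps 4 and 5) |
| The analysis of the equality case in [CZ] | Adding a small bump function to the potential (Step 3) |

I retain the family of connections from [LSW], and the rank-one comparison map, tangent potential and Friedrich-type estimate from [CZ]. Everything needed about them is proved below.

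The idea that a large mass imitates a boundary condition comes from the MIT bag model and domain-wall fermions [MOP, F]. Step 4 is an elementary form of the appearance of mean curvature in Robin eigenvalue asymptotics [PP]. No result of these three papers is used.

## 2. Classical tools

Let $N$ be a closed Riemannian spin manifold of odd dimension $n$, with spinor bundle $S$, Clifford multiplication $c_S$ and Dirac operator $D$. We use three standard facts.

**(A) The Lichnerowicz formula** [LM, §II.8]. The Dirac operator twisted by a unitary connection with curvature $F$ has square $\nabla^*\nabla+R$, where
$$R=\tfrac14\mathrm{scal}+\sum_{i<j}c_S(e_i)c_S(e_j)\otimes F(e_i,e_j).$$

**(B) Spectral flow** [BLP]. A norm-continuous path of bounded self-adjoint perturbations of a Dirac operator on $N$ consists of self-adjoint operators with domain $H^1$ and discrete spectrum. Its spectral flow, $\operatorname{sf}$, is the net number of eigenvalues passing from negative to nonnegative. It vanishes if no operator in the path has a kernel. It is additive under direct sums and concatenation, and invariant under unitary conjugation and homotopy with fixed endpoints. If the endpoints are unitarily conjugate, negating the operators negates the spectral flow.

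**(C) The odd index theorem** [APS, §7; G]. For smooth $\rho:N\to U(k)$,
$$\operatorname{sf}\big((1-r)D+r\rho^{-1}D\rho\big)_{r\in[0,1]}=\pm\int_N\hat A(N)\wedge\operatorname{ch}(\rho).$$
The sign depends only on conventions, and $\operatorname{ch}(\rho)=\sum_{j\ge0}c_j\operatorname{tr}\big((\rho^{-1}d\rho)^{2j+1}\big)$ is a closed form, with universal constants $c_j\neq0$.

We apply these facts to the Bott map. Put $k=2^{(n-1)/2}$ and choose anticommuting skew-Hermitian $k\times k$ matrices $\gamma_1,\dots,\gamma_n$ with $\gamma_j^2=-1$. The linear map
$$\beta(x)=x_0+x_1\gamma_1+\dots+x_n\gamma_n$$
satisfies $\beta(x)^*\beta(x)=|x|^2$, so it restricts to a map $\beta:S^n\to U(k)$.

**Lemma.** *Let $h:N\to S^n$ be smooth, $\rho=\beta\circ h$ and $\omega=\rho^{-1}d\rho$. For $r\in[0,1]$, let $D^h_r=(1-r)D+r\rho^{-1}D\rho$. This is the Dirac operator twisted by the connection $d+r\omega$ on $\mathbb C^k$.*

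1. *Its curvature term satisfies $R\ge\frac14\big(\mathrm{scal}-n(n-1)a_h\big)$.*
2. *We have $\operatorname{sf}(D^h_r)=z_n\deg h$, where $z_n\ne0$ is independent of $h$.*

*Proof.* (1) Since $d\omega=-\omega\wedge\omega$, the curvature is $F(X,Y)=-r(1-r)[\omega(X),\omega(Y)]$. Also $\|\omega(X)\|=|dh(X)|$. Choose an orthonormal basis $(e_i)$ whose images under $dh$ are mutually orthogonal. For $i<j$,
$$\|F(e_i,e_j)\|\le\tfrac12|dh(e_i)|\,|dh(e_j)|\le\tfrac12a_h.$$
Now sum over the $n(n-1)/2$ pairs in (A).

(2) The odd cohomology of $S^n$ lies in degree $n$, so (C) gives the formula with $z_n=\pm\int_{S^n}\operatorname{ch}(\beta)$. For an oriented orthonormal basis $(v_i)$ of $T_xS^n$, the matrices $\beta(x)^{-1}\beta(v_i)$ satisfy the same relations as the $\gamma_i$. They act irreducibly for dimension reasons. Their product is central, so it is a scalar fourth root of unity, independent of $x$ by continuity. Thus $\operatorname{tr}((\beta^{-1}d\beta)^n)$ is a nonzero constant multiple of the volume form, and $z_n\neq0$. ∎

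## 3. Proof of the theorem

Suppose that $\deg f\ne0$. Write
$$\Sigma=\partial M,\qquad \lambda=\frac{\sigma n}2,\qquad\kappa=\frac{n-1}n,\qquad V=\tfrac14\big(\mathrm{scal}-n(n-1)a_f\big).$$
Let $t=\operatorname{dist}(\cdot,\Sigma)$ on $M$, and let $C=\{t\le l\}$ be the neck.

We have $df=0$ on $\{t<l\}$. Following shortest paths to $\Sigma$ and using continuity, we see that $df=0$ on $C$ and that $f(C)=f(\Sigma)$. The latter is a finite set $\{p_1,\dots,p_q\}$. The scalar curvature hypotheses give
$$V\ge0\ \text{ on }M,\qquad V\ge\kappa\lambda^2\ \text{ on }C.\tag{1}$$

### Step 1. A closed manifold and two maps

Let $N=M\cup_\Sigma W$ be the double of $M$, a closed spin manifold. Extend $g$ to *any* smooth metric on $N$. Let $\nu$ be the unit normal of $\Sigma$ pointing out of $M$.

The compact sets $C_j=C\cap f^{-1}(p_j)$ are disjoint. Choose smooth functions $\chi_j:N\to[0,1]$ with disjoint supports and $\chi_j=1$ near $C_j$. Put $\chi=\sum_j\chi_j$. By (1), we can take the supports so small that
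$$V\ge\tfrac12\kappa\lambda^2\quad\text{on }M\cap\operatorname{supp}\chi.\tag{2}$$

Choose smooth paths $\alpha_j:[0,1]\to S^n$ from a common point $p_0$ to $p_j$. Define smooth maps $f_\pm:N\to S^n$ by
$$f_-=\begin{cases}\alpha_j\circ\chi_j&\text{on }\operatorname{supp}\chi_j,\\ p_0&\text{elsewhere,}\end{cases}
\qquad
f_+=\begin{cases}f&\text{on }M,\\ f_-&\text{on }W.\end{cases}$$
These maps and their differentials agree on $C\cup W$. Since $df_-$ has rank at most one,
$$a_{f_-}=0,\qquad\deg f_-=0,\qquad\deg f_+=\deg f.$$

### Step 2. Every bounded potential produces a kernel

On the bundle $(S\otimes\mathbb C^k)\oplus(S\otimes\mathbb C^k)$ over $N$, put
$$c=\begin{pmatrix}c_S&0\\0&-c_S\end{pmatrix},\qquad
U=\begin{pmatrix}\beta\circ f_+&0\\0&\beta\circ f_-\end{pmatrix},\qquad
\theta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Let $\nabla^0$ be the spin connection and $\nabla^r=\nabla^0+rU^{-1}dU$. The Dirac operator of $(c,\nabla^r)$ is
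$$\mathcal D_r=D_r^{f_+}\oplus(-D_r^{f_-}).$$
By the Lemma, its curvature term satisfies
$$R_r\ge V\ \text{ on }M,\qquad R_r\ge-K_0\ \text{ on }W,\tag{3}$$
for a constant $K_0$ independent of $r\in[0,1]$.

Put $\theta_r=(1-r)\theta+rU^{-1}\theta U$. This is a smooth Hermitian endomorphism that anticommutes with $c$. The two blocks of $U$ agree to first order on $C\cup W$, so
$$\theta_r=\theta\quad\text{and}\quad\nabla^r\theta_r=0\qquad\text{on }C\cup W.\tag{4}$$

**Claim.** *For every bounded measurable function $\psi:N\to\mathbb R$, there is an $r\in[0,1]$ such that*
$$B_r=\mathcal D_r+\psi\theta_r$$
*has a nonzero kernel in $H^1(N)$.*

To see this, consider $\mathcal D_r+\tau\psi\theta_r$ for $(r,\tau)\in[0,1]^2$. The sides $r=0$ and $r=1$ of this square are conjugate by $U$, so they have equal spectral flow. By (B), the sides $\tau=0$ and $\tau=1$ also have equal spectral flow. Hence
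$$\operatorname{sf}(B_r)=\operatorname{sf}(\mathcal D_r)=z_n(\deg f_+-\deg f_-)\ne0,$$
which proves the Claim.

We now construct a potential $\psi$ for which every $B_r$ is injective. It will be Lipschitz on $M$ and constant on $N\setminus M$, with a jump across $\Sigma$.

### Step 3. The potential on $M$

Let $K$ bound the norm of $\sum_ic(e_i)\nabla^r_{e_i}(\chi\theta_r)$ on $M$ for all $r\in[0,1]$. Fix $\varepsilon>0$ with $K\varepsilon<\lambda^2/2$. On $M$, set
$$\psi=\psi_0+\varepsilon\chi,\qquad\psi_0=\lambda\tan\big(\lambda\max(l-t,0)\big).$$
Since $\lambda l<\pi/2$, the function $\psi_0$ is nonnegative and Lipschitz, and $|d\psi_0|\le\lambda^2+\psi_0^2$ almost everywhere.

Define the Hermitian endomorphism
$$Q_r=(\psi\theta_r)^2+\sum_ic(e_i)\nabla^r_{e_i}(\psi\theta_r).$$
Then, almost everywhere,
$$R_r+\kappa Q_r\ge0\ \text{ on }M,\qquad R_r+\kappa Q_r>0\ \text{ on }M\cap\operatorname{supp}\chi.\tag{5}$$
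Indeed, $R_r\ge V$, and there are three regions to check.

- On $C$, (4) gives $Q_r\ge(\psi_0+\varepsilon)^2-|d\psi_0|\ge\varepsilon^2-\lambda^2$. Apply (1).
- On $(M\cap\operatorname{supp}\chi)\setminus C$, we have $\psi=\varepsilon\chi$, so $Q_r\ge-K\varepsilon>-\lambda^2/2$. Apply (2).
- On $M\setminus\operatorname{supp}\chi$, we have $\psi=0$ and $Q_r=0$. Apply (1).

The boundary value of $\kappa\psi$ is the constant $b=\kappa(\lambda\tan(\lambda l)+\varepsilon)$. The mean curvature hypothesis gives
$$2b+(n-1)H=(n-1)\big(\sigma\tan(\lambda l)+H\big)+2\kappa\varepsilon>0.\tag{6}$$

### Step 4. The potential outside $M$

We show that, for a sufficiently large $\mu>0$, all $r\in[0,1]$ and all $u\in H^1(N)$,
$$\int_W\Big(|\nabla^ru|^2+\langle R_ru,u\rangle+(\mu+b)^2|u|^2\Big)-\mu\int_\Sigma|u|^2\ \ge\ \int_W|u|^2.\tag{7}$$

Let $s$ be the distance to $\Sigma$ in $W$. It is smooth on a collar $\{s<\delta\}$. Choose a smooth function $\zeta$ supported in $[0,\delta)$, with $\zeta(0)=1$, $\zeta'(0)=0$, and $0\le\zeta(s)<1$ for $s>0$. The vector field $Y=\zeta(s)\nabla s$ on $W$ satisfies
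$$Y=\nu\ \text{ and }\ \operatorname{div}Y=(n-1)H\ \text{ on }\Sigma,\qquad |Y|<1\ \text{ on }W\setminus\Sigma.$$
The outward normal of $W$ is $-\nu$. The divergence theorem and the inequality $2\mu|Y||u||\nabla^ru|\le|\nabla^ru|^2+\mu^2|Y|^2|u|^2$ give
$$\mu\int_\Sigma|u|^2=-\mu\int_W\operatorname{div}(|u|^2Y)\le\int_W\Big(|\nabla^ru|^2+\big(\mu^2|Y|^2-\mu\operatorname{div}Y\big)|u|^2\Big).$$
By (3), the left side of (7) is therefore at least
$$\int_W\Big[\mu^2(1-|Y|^2)+\mu(2b+\operatorname{div}Y)+b^2-K_0\Big]|u|^2.$$

By (6), $2b+\operatorname{div}Y$ has a positive lower bound on an open neighbourhood of $\Sigma$. On the compact complement of that neighbourhood, $1-|Y|^2$ has a positive lower bound. So the bracket tends to $+\infty$ uniformly on $W$ as $\mu\to\infty$. This proves (7).

Fix such a $\mu$, and set $\psi=\mu+b$ on $N\setminus M$. The function $\psi$ is now defined on all of $N$ and does not depend on $r$.

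### Step 5. The integral identity

Fix $r$ and drop it from $B,\mathcal D,\nabla,R,Q$. Put $\Phi=\psi\theta_r$. For a smooth section $u$ on $N$, define a real vector field $J$ on each side of $\Sigma$ by
$$g(J,X)=\langle c(X)\Phi u,u\rangle.$$
Since $\Phi$ is Hermitian and anticommutes with $c$, we have almost everywhere
$$\operatorname{div}J=\sum_i\langle c(e_i)(\nabla_{e_i}\Phi)u,u\rangle-2\operatorname{Re}\langle\mathcal Du,\Phi u\rangle.$$
Equivalently,
$$|Bu|^2=|\mathcal Du|^2+\langle Qu,u\rangle-\operatorname{div}J.\tag{8}$$
Here $Q$ is defined on $W$ by the formula of Step 3, and equals $(\mu+b)^2$ there by (4).

Integrate (8) over $M$ with weight $\kappa$ and over $W$ with weight $1$. Put $I=\int_\Sigma\langle c(\nu)\theta u,u\rangle$. The two divergence terms contribute $-bI$ and $(\mu+b)I$, whose sum is $\mu I$. By (A) on the closed manifold $N$,
$$\kappa\int_M|\mathcal Du|^2+\int_W|\mathcal Du|^2=\int_N\big(|\nabla u|^2+\langle Ru,u\rangle\big)-\frac1n\int_M|\mathcal Du|^2.$$
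We obtain
$$\begin{aligned}
\kappa\int_M|Bu|^2+\int_W|Bu|^2
={}&\int_M\Big(|\nabla u|^2-\frac1n|\mathcal Du|^2\Big)+\int_M\langle(R+\kappa Q)u,u\rangle\\
&+\left[\int_W\Big(|\nabla u|^2+\langle Ru,u\rangle+(\mu+b)^2|u|^2\Big)+\mu I\right].
\end{aligned}\tag{9}$$
Every term is continuous in the $H^1$ norm, by the trace theorem in the case of $I$. Hence (9) holds for all $u\in H^1(N)$.

All three terms on the right are nonnegative:

- the first because $|\mathcal Du|^2\le n|\nabla u|^2$, by Cauchy–Schwarz;
- the second by (5);
- the third is at least $\int_W|u|^2$, by (7) and $I\ge-\int_\Sigma|u|^2$.

Now suppose $Bu=0$, so that all three terms vanish. The second and third show that $u=0$ almost everywhere on $W\cup\operatorname{supp}\chi$. Since $\psi$ vanishes outside this set, $\mathcal Du=-\Phi u=0$. The first term then gives $\nabla u=0$ on $M$. Thus $|u|$ is constant on the connected manifold $M$. It vanishes on $C$, which has positive measure, so $u=0$ on $N$.

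Every $B_r$ is therefore injective. This contradicts the Claim of Step 2, so $\deg f=0$. ∎

## 4. Two remarks

**The long neck principle.** If $\operatorname{dist}(\operatorname{supp}df,\partial M)\ge\pi/(\sigma n)$, no assumption on $H$ is needed. By compactness of $\partial M$, the mean curvature hypothesis holds for $l$ close enough to $\pi/(\sigma n)$. This recovers [S, Corollary 1.6].

**The hypotheses actually used.** The area and scalar curvature assumptions entered only through (1). They can be replaced by $\mathrm{scal}\ge n(n-1)\|\Lambda^2df\|$ on $M$, together with $\mathrm{scal}\ge\sigma^2n(n-1)$ within distance $l$ of the boundary.

## References

The proof depends only on the classical facts (A)–(C), taken from [LM], [BLP], [APS] and [G]. The other references are for credit.

- **[APS]** M. F. Atiyah, V. K. Patodi, I. M. Singer, *Spectral asymmetry and Riemannian geometry III*, Math. Proc. Cambridge Philos. Soc. 79 (1976).
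- **[BLP]** B. Booss-Bavnbek, M. Lesch, J. Phillips, *Unbounded Fredholm operators and spectral flow*, Canad. J. Math. 57 (2005).
- **[C]** S. Cecchini, *A long neck principle for Riemannian spin manifolds with positive scalar curvature*, Geom. Funct. Anal. 30 (2020).
- **[CZ]** S. Cecchini, R. Zeidler, *Scalar and mean curvature comparison via the Dirac operator*, Geom. Topol. 28 (2024).
- **[F]** H. Fukaya, M. Furuta, S. Matsuo, T. Onogi, S. Yamaguchi, M. Yamashita, *The Atiyah–Patodi–Singer index and domain-wall fermion Dirac operators*, Comm. Math. Phys. 380 (2020).
- **[G]** E. Getzler, *The odd Chern character in cyclic homology and spectral flow*, Topology 32 (1993).
- **[L]** M. Llarull, *Sharp estimates and the Dirac operator*, Math. Ann. 310 (1998).
- **[LM]** H. B. Lawson, M.-L. Michelsohn, *Spin Geometry*, Princeton University Press, 1989.
- **[LSW]** Y. Li, G. Su, X. Wang, *Spectral flow, Llarull's rigidity theorem in odd dimensions and its generalization*, Sci. China Math. 67 (2024).
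- **[MOP]** A. Moroianu, T. Ourmières-Bonafos, K. Pankrashkin, *Dirac operators on hypersurfaces as large mass limits*, Comm. Math. Phys. 374 (2020).
- **[PP]** K. Pankrashkin, N. Popoff, *Mean curvature bounds and eigenvalues of Robin Laplacians*, Calc. Var. Partial Differential Equations 54 (2015).
- **[S]** P. Shi, *The odd-dimensional long neck problem via spectral flow*, arXiv preprint, October 2024.
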